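\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\textnormal{\textsc{Opt}}}
\newcommand{\IOPT}{\textnormal{\textsc{I-Opt}}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\eps}{\varepsilon}

\title{Efficiency of the First-Price Auction in Auto-bidding\\ with Budgets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the price of anarchy (PoA) of the first-price auction for $n$ value-maximizing bidders with return-on-spend and budget constraints. Liaw, Mehta and Zhu proved that the PoA is $n$, the best possible for a deterministic mechanism. They also proved that it falls to $2$ if no single value exceeds the bidder's budget, or if the benchmark is deterministic. We derive all three upper bounds from one deviation, in which a bidder drops their bids and buys a set of queries at the current prices. Two of the bounds then take one line each. For the third, the bidder buys any maximal affordable set of queries that are priced below their value. The same argument gives more: if values are at most $\gamma\ge 1$ times the budget, then the PoA is exactly $\min\{n,1+\gamma\}$.
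\end{abstract}

\section{Introduction}

An auto-bidder bids for an advertiser on many queries at once. It seeks the largest total value while keeping its spend below both a budget and the value it obtains. The second requirement is called the return-on-spend (ROS) constraint. Outcomes are compared by their liquid welfare, which adds up the bidders' values after capping each at the budget.

With budgets, it can pay to share a query among several bidders, so there are two benchmarks. The price of anarchy (PoA) compares the worst equilibrium with the best randomized allocation, and the integral PoA (I-PoA) compares it with the best deterministic one. Liaw, Mehta and Zhu~\cite{LMZ} determined both for the first-price auction (FPA). Each of their three upper bounds has its own case analysis, and the bound of $2$ against randomized allocations needs an exchange argument as well. This leaves two questions.
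\begin{itemize}
\item Do the three bounds follow from a single property of equilibria?
\item How does the PoA grow from $2$ to $n$ as values outgrow budgets?
\end{itemize}

\subsection{Our contributions}

We give a short, self-contained proof of the first main result of~\cite{LMZ}, in the same model and with no further hypotheses.

\begin{theorem}[Liaw, Mehta and Zhu]\label{thm:main}
Consider $n\ge2$ bidders with ROS and budget constraints, and FPA with any deterministic tie-breaking rule.
\begin{enumerate}
\item[(a)] The PoA is $n$, and no deterministic mechanism can guarantee a smaller ratio.
\item[(b)] The I-PoA is $2$.
\item[(c)] On instances where no bidder values any query above their budget, the PoA is $2$.
\end{enumerate}
\end{theorem}

We consider a deviation only once, in Lemma~\ref{lem:buy}: a bidder cannot gain by buying a set $S$ of queries just above the current prices. Each upper bound comes from one choice of $S$, as Table~\ref{tab:compare} shows.

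\begin{table}[ht]
\centering
\caption{Proofs of the upper bounds for FPA}\label{tab:compare}
\smallskip
\begin{tabular}{lp{6.2cm}p{4.6cm}}
\toprule
Bound & Proof in \cite{LMZ} & Set $S$ used here\\
\midrule
PoA $\le n$ & Three classes of bidders, two lemmas & All queries (Thm~\ref{thm:n})\\[.4em]
I-PoA $\le 2$ & Three classes of bidders, two more lemmas & The bidder's optimal bundle (Thm~\ref{thm:int})\\[.4em]
PoA $\le 2$ if $v_{i,j}\le B_i$ & Three classes of bidders, three more lemmas with supporting claims, and an exchange argument & A maximal affordable set of underpriced queries (Thm~\ref{thm:gamma})\\
\bottomrule
\end{tabular}
\end{table}

The main simplification is in part~(c). Its proof also answers the second question: when values are at most $\gamma\ge1$ times the budget, the PoA is exactly $\min\{n,1+\gamma\}$. The separate results of~\cite{LMZ} on uniform bidding and on randomized auctions are not treated here.

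\subsection{Related works}

Liquid welfare is due to Dobzinski and Paes Leme~\cite{DP} and, under the name effective welfare, to Syrgkanis and Tardos~\cite{ST}. Aggarwal et al.~\cite{ABM} began the study of the PoA in auto-bidding. For FPA with an ROS constraint and no budgets, Liaw et al.~\cite{LMP} and Deng et al.~\cite{DMMZZ} found that the PoA is $2$.

Deviating to a bundle and charging its price to the revenue is a standard technique; see, for example,~\cite{ST}. For utility maximizers with budgets, Azar et al.~\cite{AFGR} and Voudouris~\cite{Vou} bound the liquid PoA of pure equilibria by $2$ against deterministic allocations. Lemma~\ref{lem:buy} and the proof of Theorem~\ref{thm:int} are the counterpart of that argument for value maximizers, and we claim no new idea for them.

The closest work is~\cite{LMZ} itself, and we keep three things from it. These are the example in Theorem~\ref{thm:gap}, the per-bidder target~\eqref{eq:target} for $\gamma=1$, and the observation that an underpriced query which a bidder passes up must cost at least their unspent budget. That paper applies the observation to the bundle won in equilibrium. Our change is to apply it to a fresh bundle, packed greedily as in a knapsack problem, and to finish with the linear bound~\eqref{eq:outside}.

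Later work has turned to richer models and to randomized play. Colini-Baldeschi et al.~\cite{CKKLST} bound the PoA of coarse correlated equilibria using a type-dependent smoothness framework, a mathematical program, and a reduction to budget-free bidders with fractionally subadditive valuations. For value maximizers they obtain the constant $2$ with no assumption relating values to budgets. By Theorem~\ref{thm:gap}, no such bound can hold for the pure equilibria and randomized benchmark of parts (a) and~(c). Kroll et al.~\cite{KST}, whose paper we have seen only in excerpts, recover the guarantees for coarse correlated equilibria through linear programming. We know of no earlier proof of (a) and (c) other than that of~\cite{LMZ}.

\section{Preliminaries}

There is a set $A$ of $n$ bidders and a finite set $Q$ of queries. Bidder $i$ has a budget $B_i\in[0,\infty]$ and a finite value $v_{i,j}\ge0$ for each query $j$. For $S\subseteq Q$ we write $v_i(S)=\sum_{j\in S}v_{i,j}$. A finite number divided by $\infty$ is read as $0$.

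A (randomized) allocation is a matrix $\pi\in[0,1]^{A\times Q}$ with $\sum_i\pi_{i,j}\le1$ for every $j$. Its liquid welfare is
\[
\sum_{i\in A}\min\Big\{B_i,\ \sum_{j\in Q}\pi_{i,j}v_{i,j}\Big\}.
\]
Let $\OPT$ be the maximum of this quantity, attained at $\pi^*$. If $\pi^*$ gives a bidder more value than their budget, we can scale down their row without changing the liquid welfare. We may therefore assume that
\begin{equation}\label{eq:norm}
\OPT(i):=\sum_{j\in Q}\pi^*_{i,j}v_{i,j}\le B_i\quad\text{for all }i,
\qquad\text{and}\qquad \OPT=\sum_{i\in A}\OPT(i).
\end{equation}

\subsection{Deterministic allocations}

A deterministic allocation has all entries in $\{0,1\}$, so it hands disjoint sets of queries to the bidders. We write $\IOPT$ for the largest liquid welfare of such an allocation, and $O(i)$ for the set given to bidder $i$ in one that attains it.

\subsection{Equilibrium}

In FPA, every bidder places a nonnegative bid on every query. Each query goes to a highest bidder, chosen by an arbitrary deterministic rule, who pays their bid. An outcome is \emph{feasible} for bidder $i$ if their total spend is at most $B_i$ (budget) and at most the total value they win (ROS). A bid profile is an \emph{equilibrium} if its outcome is feasible for everyone, and no bidder can, by changing only their own bids, reach an outcome that is feasible for them and gives them strictly more value.

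For a given equilibrium, let $V_i$ be the value won by bidder $i$, and put $\LW(i)=\min\{B_i,V_i\}$ and $\LW=\sum_i\LW(i)$. The \emph{price} $p_j$ is the highest bid on query $j$, and $p(S)=\sum_{j\in S}p_j$. Feasibility says that bidder $i$ spends at most $\LW(i)$, and the total spend is $p(Q)$. Hence
\begin{equation}\label{eq:rev}
p(Q)\le\LW .
\end{equation}
The PoA of a class of instances is the least $\rho$ such that $\OPT\le\rho\cdot\LW$ in every equilibrium of every instance in the class. The I-PoA is defined in the same way with $\IOPT$. As in~\cite{LMZ}, only instances that have an equilibrium are considered.

\section{First Price Auction}

We begin with the example that limits every deterministic mechanism.

\begin{theorem}[\cite{LMZ}]\label{thm:gap}
Some instance with $n$ bidders has $\OPT=n$ and $\IOPT=1$.
\end{theorem}
\begin{proof}
Take one query, worth $n$ to everyone, and let all budgets be $1$. An equal split fills all $n$ budgets, while a deterministic allocation serves only one bidder.
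\end{proof}

For the upper bounds, fix an equilibrium of FPA.

\begin{lemma}\label{lem:buy}
Let $i\in A$ and $S\subseteq Q$. If $p(S)<\min\{B_i,v_i(S)\}$, then $v_i(S)\le V_i$. Consequently, for every $S\subseteq Q$,
\begin{equation}\label{eq:buy}
\min\{B_i,v_i(S)\}\le\max\{\LW(i),\,p(S)\}.
\end{equation}
\end{lemma}
\begin{proof}
Let bidder $i$ bid $p_j+\eps$ on each $j\in S$ and $0$ elsewhere. They win all of $S$, and anything else they win is free. They pay $p(S)+\eps|S|$, which is below $\min\{B_i,v_i(S)\}$ for small $\eps>0$. The deviation is thus feasible, so $v_i(S)\le V_i$. For~\eqref{eq:buy}, if the left side exceeds $p(S)$, then by what we just proved it is at most $\min\{B_i,V_i\}=\LW(i)$.
\end{proof}

\begin{theorem}\label{thm:n}
The PoA of FPA is at most $n$.
\end{theorem}
\begin{proof}
By~\eqref{eq:buy} with $S=Q$, and then~\eqref{eq:rev},
\[
\OPT\le\sum_{i\in A}\min\{B_i,v_i(Q)\}\le\sum_{i\in A}\max\{\LW(i),p(Q)\}\le n\cdot\LW.\qedhere
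\]
\end{proof}

\begin{theorem}\label{thm:int}
The I-PoA of FPA is at most $2$.
\end{theorem}
\begin{proof}
By~\eqref{eq:buy} for the disjoint sets $S=O(i)$, and then~\eqref{eq:rev},
\[
\IOPT=\sum_{i\in A}\min\{B_i,v_i(O(i))\}\le\sum_{i\in A}\big(\LW(i)+p(O(i))\big)\le2\cdot\LW.\qedhere
\]
\end{proof}

We now return to the randomized benchmark. The case $\gamma=1$ of the next theorem is the upper bound in Theorem~\ref{thm:main}(c).

\begin{theorem}\label{thm:gamma}
Let $\gamma\ge1$. If $v_{i,j}\le\gamma B_i$ for all $i$ and $j$, then the PoA of FPA is at most $1+\gamma$.
\end{theorem}
\begin{proof}
It is enough to show that every bidder $i$ satisfies
\begin{equation}\label{eq:target}
\sum_{j\in Q}\pi^*_{i,j}\,(v_{i,j}-\gamma p_j)\le\LW(i),
\end{equation}
since summing over $i$ gives $\OPT\le\LW+\gamma\, p(Q)\le(1+\gamma)\LW$. If $V_i\ge B_i$, then~\eqref{eq:target} follows from~\eqref{eq:norm}. So assume $\LW(i)=V_i<B_i$.

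Call a query $j$ \emph{underpriced} if $p_j<v_{i,j}$. Let $S$ be an inclusion-maximal set of underpriced queries with $p(S)<B_i$. Either $S$ is empty or Lemma~\ref{lem:buy} applies to it, so $v_i(S)\le V_i$. Moreover,
\begin{equation}\label{eq:outside}
v_{i,j}-\gamma p_j\le\frac{v_{i,j}}{B_i}\,p(S)\qquad\text{for all }j\notin S.
\end{equation}
Indeed, if $j$ is not underpriced, the left side is at most $0$. If it is, maximality gives $p_j\ge B_i-p(S)$, and so $\gamma p_j\ge\frac{v_{i,j}}{B_i}\big(B_i-p(S)\big)$.

For $j\in S$, the term of~\eqref{eq:target} is at most $v_{i,j}-p_j$, because this number is positive, $\pi^*_{i,j}\le1$ and $\gamma\ge1$. Using~\eqref{eq:outside} for the other terms, and then~\eqref{eq:norm}, we get
\[
\sum_{j\in Q}\pi^*_{i,j}\,(v_{i,j}-\gamma p_j)
\le v_i(S)-p(S)+\frac{\OPT(i)}{B_i}\,p(S)
\le v_i(S)\le V_i.\qedhere
\]
\end{proof}

A single instance shows that all three bounds are tight. It joins the example of Theorem~\ref{thm:gap} to the familiar two-query example in which a bidder wins one query cheaply and spends heavily on the other (compare~\cite{AFGR,Vou,LMP}).

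\begin{theorem}\label{thm:lb}
Let $n\ge2$ and $\gamma\ge1$. On instances with $v_{i,j}\le\gamma B_i$ for all $i$ and $j$, the PoA of FPA is at least $\min\{n,1+\gamma\}$ and the I-PoA is at least $2$.
\end{theorem}
\begin{proof}
Fix $\eps>0$ and take two queries, with the following data.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & Budget & Values & Bids\\
\midrule
Bidder $1$ & $1+2\eps$ & $(1,\ 2\eps)$ & $(\eps,\ 1+\eps)$\\
Bidders $2,\dots,n$ & $1$ & $(0,\ \gamma)$ & $(0,\ 0)$\\
\bottomrule
\end{tabular}
\end{center}
Bidder $1$ wins everything, and their spend, value and budget all equal $1+2\eps$. Any other bidder can gain only by winning query $2$, which costs more than their budget. So the bids form an equilibrium with $\LW=1+2\eps$.

Now give query $1$ to bidder $1$. Splitting query $2$ equally among the others shows that $\OPT\ge1+\min\{n-1,\gamma\}$. Giving it to bidder $2$ alone shows that $\IOPT\ge2$. Let $\eps\to0$.
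\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Theorems~\ref{thm:gap} and~\ref{thm:n}, together with Theorem~\ref{thm:lb} for $\gamma=n$. Part (b) follows from Theorems~\ref{thm:int} and~\ref{thm:lb}. Part (c) follows from Theorems~\ref{thm:gamma} and~\ref{thm:lb} for $\gamma=1$.
\end{proof}

For general $\gamma\ge1$, Theorems~\ref{thm:n}, \ref{thm:gamma} and~\ref{thm:lb} give the exact value $\min\{n,1+\gamma\}$.

\section{Discussion}

The upper-bound proofs never look at which queries a bidder wins in equilibrium, and this is why they are short. The ROS constraint applies only to totals, so the bundle won in equilibrium may contain queries bought above their value. For those queries the estimate $\pi^*_{i,j}(v_{i,j}-p_j)\le v_{i,j}-p_j$ can fail, and~\cite{LMZ} deals with them by an exchange argument. The set $S$ in Theorem~\ref{thm:gamma} contains no such query, and its maximality is all that is needed to bound the prices outside it. Whether the bounds of~\cite{LMZ} for randomized auctions can be shortened in a similar way is a question we leave open.

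\end{document}
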